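\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Genus Bound for Robust Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{robust connectivity} $\kappa_\rho(G)$ of a connected graph $G$ is the largest
number $\epsilon$ such that, for each set $R$ of vertices, some spanning tree of $G$ has at
least $\epsilon|R|$ leaves in $R$. Bradshaw, Masa\v{r}\'ik, Novotn\'a, and Stacho proved that
$\kappa_\rho(G)\ge\frac1{27}\gamma^{-1/r}$ when $r\ge3$ and $G$ is an $r$-connected graph of
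Euler genus $\gamma\ge1$. Their proof follows a greedy algorithm by means of a differential
equation.

We give a short proof that rests on one extremal choice of a vertex set and on Euler's
formula. It improves the constant $\frac1{27}$ to $\frac1{15}$, and it also yields all of
their sharper bounds for Euler genus at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

For a tree $T$, we write $\Lambda(T)$ for its set of leaves. The \emph{maximum leaf number} of
a connected graph $G$ is the largest value of $|\Lambda(T)|$ over the set $\tau_G$ of spanning
trees of $G$. Computing it is NP-hard~\cite{GJ}, but degree conditions force it to be large.
For instance, Storer~\cite{Storer} found $\frac n4+2$ leaves in every connected cubic graph on
$n$ vertices, and Kleitman and West~\cite{KW} showed that the attainable proportion of leaves
tends to $1$ as the minimum degree grows.

The problem changes when only the leaves in a prescribed set are counted. Bradshaw,
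Masa\v{r}\'ik, and Stacho~\cite{BMS} met this version while studying flexible list colorings,
and they introduced the following invariant, at first under the name of game connectivity.

\begin{definition}[Robust connectivity~\cite{BMS}]
For a connected graph $G$ and a nonempty set $R\subseteq V(G)$, let
\[
\ell(G,R)=\max_{T\in\tau_G}\frac{|R\cap\Lambda(T)|}{|R|}.
\]
The \emph{robust connectivity} $\kappa_\rho(G)$ is the minimum of $\ell(G,R)$ over all such
sets $R$.
\end{definition}

They proved that the robust connectivity of a $3$-connected graph is bounded away from zero in
terms of its maximum degree. High connectivity by itself gives no such bound.

\begin{example}[\cite{BMS,BMNS}]\label{ex:levi}
Let $r\ge3$, and let $R$ be a set of $n\ge r+2$ vertices. For each $r$-element subset of $R$,
add a vertex whose neighborhood is that subset. The resulting graph $G$ is $r$-connected. No
spanning tree has $r$ leaves in $R$, since their common neighbor would be cut off from the rest
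of the tree. Thus $\kappa_\rho(G)\le\frac{r-1}{n}$.
\end{example}

The Euler genus of this graph is at most its number of edges, and hence at most $n^r$.
Bradshaw, Masa\v{r}\'ik, Novotn\'a, and Stacho proved that, for fixed $r$, no graph behaves
substantially worse in terms of its genus.

\begin{theorem}[Theorem 1.5 in \cite{BMNS}]\label{thm:old}
Every $r$-connected graph $G$ with $r\ge3$ and with Euler genus $\gamma\ge1$ satisfies
$\kappa_\rho(G)\ge\frac1{27}\gamma^{-1/r}$.
\end{theorem}

Their detailed statement \cite[Theorem 3.7]{BMNS} has $\gamma+1$ in place of $\gamma$, so that
it includes planar graphs, and it gives better constants when $\gamma\le2$. A separate part
of~\cite{BMNS}, which we do not treat here, relates the robust connectivity of planar
triangulations to the Albertson--Berman conjecture on induced forests. That conjecture has
recently been disproved~\cite{Jung,Makarov,CGJ}.

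\subsection{Our Results}

We give a short proof of the following theorem, which contains both forms of
Theorem~\ref{thm:old}, including the constants for small genus.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $\gamma\ge1$ be integers, and let $G$ be an $r$-connected graph of Euler genus
at most $\gamma$. Then
\[
\kappa_\rho(G)\ge\tfrac1{15}\gamma^{-1/r}.
\]
If $\gamma\le2$, then $\kappa_\rho(G)$ is at least $\frac{21}{256}$, $\frac5{27}$,
$\frac{49}{192}$, $\frac3{10}$ for $r=3,4,5,6$, respectively.
\end{theorem}

The proof in~\cite{BMNS}, which refines an argument from~\cite{BMS}, deletes a set of
prescribed vertices and then restores them greedily, each time merging as many components as
possible. To control this process, the authors construct a piecewise-linear function, verify
that it solves a differential equation, estimate when it reaches $1$, and compare it with the
number of components at each step. They also need a separate case for small sets $R$ and a
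bound on $r$ in terms of $\gamma$.

None of these steps is needed here. We give a deleted set a reward of $1$ for each of its
vertices and a penalty of $1/d$ for each extra component that it leaves, and we look at a
smallest set with the best score. For $d=1$, this set consists of leaves of a spanning tree.
For larger $d$, a double count shows that the best score drops only slightly when $d$ is
replaced by $d-1$. Euler's formula shows that the best score is high when $d$ is large.

We keep three ingredients from~\cite{BMNS}: passing to one color class of a spanning tree,
double counting the adjacencies between deleted vertices and components, and the component
bound in Lemma~\ref{lem:euler}. The factors in Theorem~\ref{thm:score}(b) also occur in their
recursion, which explains why the constants for small genus coincide. Trading the size of a
deleted set against the number of components is a familiar device, used for instance in
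Cunningham's work on the strength of a network~\cite{Cunningham}. Our contribution is its use
in place of the greedy process and its analysis.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:genus} contains the whole proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusions} has some closing remarks.

\subsection{Preliminaries}

Graphs are finite and simple. For a proper subset $S$ of $V(G)$, we define
\[
b(S)=(\text{the number of components of }G\setminus S)-1.
\]
If $G$ is $r$-connected and $b(S)>0$, then each component of $G\setminus S$ has at least $r$
neighbors in $S$, because these neighbors separate it from the other components.

We use two standard facts about surfaces; see~\cite{MT}. Taking a minor does not increase the
Euler genus. By Euler's formula, a bipartite graph with $N\ge3$ vertices and Euler genus at
most $\gamma$ has at most $2(N+\gamma-2)$ edges.

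\section{Graphs of Bounded Genus}\label{sec:genus}

We begin with the extremal argument, in which the genus plays no role.

\begin{theorem}\label{thm:score}
Let $r\ge3$, let $G$ be an $r$-connected graph, and let $X$ be a nonempty set of vertices that
is independent in some spanning tree $T$ of $G$. For each integer $d\ge1$, put
\[
\phi_d=\max_{S\subseteq X}\left(|S|-\frac{b(S)}{d}\right).
\]
\begin{enumerate}
\item[(a)] Some spanning tree of $G$ has at least $\phi_1$ leaves in $X$.
\item[(b)] For $d\ge2$, we have $\phi_{d-1}\ge\left(1-\frac1{(r-1)(d-1)}\right)\phi_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $d$, and let $S$ be a smallest set attaining $\phi_d$. If $v\in S$ has neighbors in exactly
$k$ components of $G\setminus S$, then $b(S\setminus\{v\})=b(S)-k+1$. So dropping $v$ from $S$
changes $|S|-b(S)/d$ by $\frac{k-1}{d}-1$. This change is negative by the choice of $S$, and
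therefore
\begin{equation}\label{eq:star}
\text{each vertex of $S$ has neighbors in at most $d$ components of $G\setminus S$.}
\tag{$\star$}
\end{equation}

(a) Let $d=1$. The neighbors in $T$ of a vertex $v\in S$ lie outside $S$, and
by~\eqref{eq:star} they lie in a single component of $G\setminus S$. Assign $v$ to this
component, and assign each vertex outside $S$ to its own component. The two ends of any edge of
$T$ are assigned to the same component, so $G\setminus S$ is connected, and $|S|=\phi_1$. Now
take a spanning tree of $G\setminus S$ and attach each vertex of $S$ to it as a leaf.

(b) If $b(S)>0$, then each component of $G\setminus S$ has at least $r$ neighbors in $S$,
so~\eqref{eq:star} gives $r\,b(S)\le d|S|$. This inequality also holds if $b(S)=0$. Hence
$\phi_d=|S|-b(S)/d\ge(r-1)\,b(S)/d$, and
\[
\phi_{d-1}\ge|S|-\frac{b(S)}{d-1}=\phi_d-\frac{b(S)}{d(d-1)}
\ge\phi_d-\frac{\phi_d}{(r-1)(d-1)}.\qedhere
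\]
\end{proof}

The surface enters through a bound of the kind proved by Schmeichel and Bloom~\cite{SB} and by
Goddard, Plummer, and Swart~\cite{GPS}. We include its standard proof.

\begin{lemma}\label{lem:euler}
If $G$, $r$, and $\gamma$ are as in Theorem~\ref{thm:main}, then every nonempty proper subset
$X$ of $V(G)$ satisfies $b(X)\le\frac2{r-2}(|X|+\gamma-2)$.
\end{lemma}

\begin{proof}
The right-hand side is nonnegative, so we may assume that $G\setminus X$ has $c\ge2$
components. Contract each of them to a vertex, and delete the edges inside $X$. This gives a
simple bipartite minor of $G$ with $|X|+c$ vertices and at least $rc$ edges. Thus
$rc\le2(|X|+c+\gamma-2)$, and the bound follows since $b(X)<c$.
\end{proof}

It remains to choose $d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R\subseteq V(G)$ be nonempty. Properly $2$-color a spanning tree of $G$, and let $X$ be the
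larger of the two intersections of $R$ with the color classes. Write $n=|X|\ge|R|/2$, and
define $\phi_d$ as in Theorem~\ref{thm:score}. Part~(a) gives $\ell(G,R)\ge\phi_1/(2n)$. Taking
$S$ to be a single vertex shows that $\phi_d\ge1$ for every $d$. Taking $S=X$ and applying
Lemma~\ref{lem:euler} shows that
\begin{equation}\label{eq:lower}
\phi_d\ge n-\frac{2(n+\gamma-2)}{(r-2)d}.
\end{equation}
By part~(b) and Bernoulli's inequality, $\phi_{j-1}^{\,r-1}\ge\frac{j-2}{j-1}\,\phi_j^{\,r-1}$
for $j\ge3$. These inequalities telescope, and part~(b) also gives $\phi_2\le2\phi_1$. So for
$d\ge2$,
\begin{equation}\label{eq:upper}
\phi_d\le(d-1)^{\frac1{r-1}}\phi_2\le2(d-1)^{\frac1{r-1}}\phi_1.
\end{equation}
Choose the integer $d$ with $d-1\le4\gamma^{(r-1)/r}<d$, and note that $d\ge5$.
Then~\eqref{eq:lower} and~\eqref{eq:upper} give
\[
\tfrac35n-\tfrac12\gamma^{1/r}\le n-\frac{2n+2\gamma}{d}\le\phi_d
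\le2\cdot4^{\frac1{r-1}}\gamma^{1/r}\phi_1\le4\gamma^{1/r}\phi_1.
\]
Since $\phi_1\ge1$, it follows that $\frac35n\le\frac92\gamma^{1/r}\phi_1$. Therefore
$\ell(G,R)\ge\phi_1/(2n)\ge\frac1{15}\gamma^{-1/r}$, which proves the general bound.

If $\gamma\le2$, we combine~\eqref{eq:lower} directly with part~(b) and obtain, for every $d$,
\[
\ell(G,R)\ge\frac{\phi_1}{2n}\ge\frac12\left(1-\frac2{(r-2)d}\right)
\prod_{j=1}^{d-1}\left(1-\frac1{(r-1)j}\right).
\]
The four remaining bounds are values of this expression:
\begin{itemize}
\item $r=3$ and $d=5$ give
$\frac12\cdot\frac35\cdot\frac12\cdot\frac34\cdot\frac56\cdot\frac78=\frac{21}{256}$;
\item $r=4$ and $d=3$ give $\frac12\cdot\frac23\cdot\frac23\cdot\frac56=\frac5{27}$;
\item $r=5$ and $d=3$ give $\frac12\cdot\frac79\cdot\frac34\cdot\frac78=\frac{49}{192}$;
\item $r=6$ and $d=2$ give $\frac12\cdot\frac34\cdot\frac45=\frac3{10}$.\qedhere
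\end{itemize}
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Example~\ref{ex:levi}, with $\gamma=n^r$, shows that the exponent in Theorem~\ref{thm:main}
cannot be improved. The best constants are less clear. Our proof discards up to half of $R$ at
the outset, and it uses the surface only once, to bound $b(X)$. For planar graphs there is
considerable room: \cite[Theorem 3.9]{BMNS} gives $3$-connected planar graphs with robust
connectivity at most $\frac13+\epsilon$ for every $\epsilon>0$, while the lower bound is
$\frac{21}{256}$.

\begin{question}
What is the infimum of $\kappa_\rho(G)$ over all $3$-connected planar graphs $G$?
\end{question}

\end{document}
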